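\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Random Allee thresholds]{Locating the brink: random Allee thresholds for structured populations in correlated environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive density dependence can create a threshold that separates extinction from population growth. We study this threshold for nonlinear matrix models in an arbitrary stationary ergodic environment. Let $r_0$ and $r_\infty$ be the stochastic growth rates at low and high densities. We prove that all populations go extinct if $r_\infty\le0$, that all nonzero populations grow without bound if $r_0\ge0$, and that otherwise a random compact hypersurface separates the two outcomes. This trichotomy holds if and only if the model has no pair of proportional stationary solutions. We give a necessary and sufficient condition for every initial state to miss the threshold with probability one, and a simple test for it that replaces the accessibility hypothesis of earlier work. A four-state Markov environment shows that accessibility itself is not sufficient when fluctuations are correlated. For independent environments, we find the exact power at which the probability of persistence vanishes at low density. Finally, for models with both positive and negative feedbacks, we answer a question of Roth and Schreiber about unbounded state spaces: escape to infinity is the only obstruction to the dichotomy between certain extinction and a positive invariant set.
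\end{abstract}

\maketitle

\section{Introduction}

When mates are scarce or predators are easily satiated, individuals fare better in denser populations. A strong feedback of this kind creates an Allee threshold, below which a population collapses \citep{courchamp}. In constant environments this threshold is well understood, even for populations structured by age, stage or location. For matrix models with positive density dependence, \citet{s04} proved that either all populations go extinct, or all nonzero populations grow without bound, or a compact hypersurface separates the two fates.

Less is known in fluctuating environments. \citet[Theorem 3.2]{rs14} considered unstructured populations in independent and identically distributed (i.i.d.) environments. In terms of the stochastic growth rates $r_0$ and $r_\infty$ at low and high densities, they obtained extinction if $r_\infty<0$ and unbounded growth if $r_0>0$. If $r_0<0<r_\infty$, they showed that small populations probably go extinct and large ones probably grow. Under an additional accessibility hypothesis, one of the two happens almost surely. \citet{s17} extended these statements to structured populations, again in i.i.d.\ environments. \citet{bs19} gave general persistence and extinction criteria that allow for Markovian environments, on compact state spaces and under strict inequalities on growth rates. These results do not cover the critical cases $r_0=0$ and $r_\infty=0$, and they do not produce a threshold. Roth and Schreiber also suggested that independence could be dropped, and they asked whether their dichotomy for bounded populations holds on unbounded state spaces.

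We address these questions for models of the form
\begin{equation}\label{eq:model}
X_{t+1}=F(X_t,\xi_{t+1}):=A(X_t,\xi_{t+1})X_t ,
\end{equation}
where $X_t\in[0,\infty)^n$ is a vector of densities, $A$ is a non-negative matrix, and $(\xi_t)$ is any stationary ergodic sequence. For $n=1$ we write $f$ for $A$ and call it the fitness. Section 2 gives the assumptions. Section 3 treats positive density dependence. There we prove the full stochastic counterpart of the deterministic trichotomy (Theorem~\ref{thm:main}), determine exactly when initial states miss the threshold (Theorem~\ref{thm:miss}), and compute the order of the probability of persistence at low density (Theorem~\ref{thm:kappa}). Section 4 allows arbitrary density dependence and settles the question about unbounded state spaces (Theorem~\ref{thm:general}). Section 5 discusses related work and limitations. The proofs are in the Appendix.

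\section{Models, assumptions, and definitions}

Let $C=[0,\infty)^n$, $C^*=C\setminus\{0\}$ and $\one=(1,\dots,1)$, and let $e_1,\dots,e_n$ be the standard basis. Vectors and matrices are ordered entrywise. We write $x>y$ if $x\ge y$ and $x\neq y$, and $x\gg y$ if all entries are strictly ordered. We use the sup norm and its operator norm, so that $\|B\|=\|B\one\|$ for $B\ge0$. There are \emph{three standing assumptions}.
\begin{description}
\item[Stationary environment] $(\xi_t)_{t\in\mathbb Z}$ is a stationary ergodic sequence in a Polish space $E$.
\item[Continuity] The entries of $A$ are non-negative continuous functions on $C\times E$.
\item[Integrability at low density] For some $c>0$, the entrywise supremum $\bar A_c(\xi)=\sup_{\|x\|\le c}A(x,\xi)$ satisfies $\E[\log^+\|\bar A_c(\xi_1)\|]<\infty$.
\end{description}

We realize the environment as the coordinate process on $\Omega=E^{\mathbb Z}$, with law $\Prob$ and left shift $\theta$. The solution of \eqref{eq:model} with $X_0=x$ is $\vphi_t(x,\om)$, or $\vphi_t(x)$ for short. The \emph{basins of extinction and of growth} are
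\[
U_0(\om)=\{x:\vphi_t(x,\om)\to0\},\qquad U_\infty(\om)=\{x:\|\vphi_t(x,\om)\|\to\infty\}.
\]
They depend only on the future $\xi_1,\xi_2,\dots$. Put $p(x)=\Prob[x\in U_\infty]$.

For a matrix function $B$ on $E$, let $B^{(t)}=B(\xi_t)\cdots B(\xi_1)$, with $B^{(0)}$ the identity. If $\E[\log^+\|B(\xi_1)\|]<\infty$, the subadditive ergodic theorem \citep{kingman} gives, almost surely,
\begin{equation}\label{eq:r}
\lim_{t\to\infty}\tfrac1t\log\|B^{(t)}\|=\lim_{t\to\infty}\tfrac1t\E[\log\|B^{(t)}\|]=\inf_{t\ge1}\tfrac1t\E[\log\|B^{(t)}\|]=:r(B)\in[-\infty,\infty).
\end{equation}
The growth rate at low density is $r_0=r(A_0)$, where $A_0(\xi)=A(0,\xi)$.

Let $\F_t$ be the completed $\sigma$-algebra generated by $(\xi_s)_{s\le t}$. An initial state $X_0$ is \emph{predictable} if it is $\F_0$-measurable. Deterministic states are predictable, and so is a state produced by past environments. A \emph{predictable invariant set} is a family of nonempty closed sets $K(\om)\subset C$, with $\F_0\otimes\mathrm{Borel}$ measurable graph, such that almost surely
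\[
0\notin K(\om)\quad\text{and}\quad F(K(\om),\xi_1)\subset K(\theta\om).
\]
It is \emph{compact} if $K(\om)$ is almost surely compact, and \emph{deterministic} if it does not depend on $\om$. Deterministic invariant sets are the closed positive invariant sets of \citet{rs14}.

A \emph{stationary solution} is a solution $(Z_t)_{t\ge0}$ with values in $C^*$, defined on some extension of $(\Omega,\Prob)$, such that $(Z_t,\theta^t\om)_{t\ge0}$ is stationary. The model is \emph{neutral} if $(Z_t)$ and $(\lambda Z_t)$ are both stationary solutions for some $Z$ and some constant $\lambda>1$. For instance, a scalar model whose fitness equals $1$ on an interval of densities is neutral.

\section{Positive density dependence}

In this section we assume the following.
\begin{description}
\item[P1] $x\mapsto A(x,\xi)$ is non-decreasing for every $\xi$, and $A_\infty(\xi)=\lim_{c\to\infty}A(c\one,\xi)$ satisfies $\Prob[A_\infty(\xi_1)\ne A_0(\xi_1)]>0$.
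\item[P2] There is a primitive zero--one matrix $Q$ such that, whenever $Q_{ij}=1$, we have $A_{ij}(x,\xi)>0$ if $x_j>0$, and $\E[\log^+(1/A_{ij}(c\one,\xi_1))]<\infty$ for some $c>0$.
\end{description}
The second part of \textbf{P1} only excludes linear models. Assumption \textbf{P2} does not require $A_0$ to be primitive, so mate limitation is allowed. Put $r_\infty=r(A_\infty)$ if $\E[\log^+\|A_\infty(\xi_1)\|]<\infty$, and $r_\infty=\infty$ otherwise. For $n=1$ we have $r_0=\E[\log f(0,\xi_1)]$ and $r_\infty=\E[\log f_\infty(\xi_1)]$.

\subsection{The trichotomy and the random threshold}

A set is \emph{unordered} if it contains no pair $x>y$.

\begin{theorem}\label{thm:main}
Assume \textbf{P1--P2}. Then $r_0<r_\infty$. If the model is not neutral, the following holds for almost every $\om$.
\begin{description}
\item[Extinction] If $r_\infty\le0$, then $U_0(\om)=C$.
\item[Unbounded growth] If $r_0\ge0$, then $U_\infty(\om)=C^*$.
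\item[Conditional persistence] If $r_0<0<r_\infty$, then $\Gamma(\om)=C\setminus(U_0(\om)\cup U_\infty(\om))$ is a compact unordered set that meets each ray $\{sx:s>0\}$, $x\in C^*$, exactly once. For $x\in\Gamma(\om)$,
\[
sx\in U_0(\om)\ \text{ if } 0\le s<1,\qquad sx\in U_\infty(\om)\ \text{ if } s>1,\qquad \vphi_t(x,\om)\in\Gamma(\theta^t\om).
\]
\end{description}
In every case, $\frac1t\log\|X_t\|\to r_0$ if $X_0\in U_0(\om)\setminus\{0\}$, and $\frac1t\log (X_t)_i\to r_\infty$ for each $i$ if $X_0\in U_\infty(\om)$.

Conversely, if the model is neutral, then $r_0\le0\le r_\infty$ and none of the three conclusions holds.
\end{theorem}

Neutrality is exceptional. Stationary solutions satisfy $Z_0\gg0$ (see the proof of Lemma~\ref{lem:signs}), so neutrality forces $A(\lambda Z_0,\xi_1)=A(Z_0,\xi_1)$ almost surely. It is therefore ruled out as soon as one entry of $A$ increases strictly along rays in the interior of $C$. The proof also uses non-neutrality only in the critical cases and to show that $\Gamma$ has no thickness. Lemmas~\ref{lem:low} and \ref{lem:high} show without it that, if $r_0<0<r_\infty$, small populations probably go extinct and large ones probably grow.

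To illustrate, take the two scalar models of \citet{rs14} in any stationary ergodic environment. For mate limitation, $f=\lambda x/(h+x)$ with $\log\lambda_t$ and $\log h_t$ integrable, extinction is certain from all densities if and only if $\E[\log\lambda_1]\le0$. For predator saturation, $f=\exp(\rho-P/(h+x))$ with $P_t,h_t>0$ and $\rho_t$, $P_t/h_t$ integrable, extinction is certain if and only if $\E[\rho_1]\le0$. Growth is certain if and only if $\E[\rho_1-P_1/h_1]\ge0$. In all other cases there is a random threshold density. The theorem applies equally to the patch model and the nonlinear Leslie model of \citet{s17}.

\subsection{Which initial states miss the threshold}

In the conditional case the events $\{sx\in\Gamma\}$, $s>0$, are disjoint. Hence, for all but countably many states on each ray, the population almost surely goes extinct or grows without bound. The next theorem says when there are no exceptions at all. Let $\nu_\om$ be the conditional law of $\xi_1$ given $(\xi_s)_{s\ne1}$, and consider the following condition.
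\begin{description}
\item[P3] With positive probability, the support of $\nu_\om$ contains two states $\eta,\eta'$ such that $F(x,\eta')>F(x,\eta)$ for all $x\gg0$.
\end{description}
In words, knowing all the other years does not always reveal whether this year is a better or a worse one. Suppose that the support of $\xi_1$ contains such a pair. Then \textbf{P3} holds for i.i.d.\ environments, for finite Markov chains with positive transition probabilities, and for Gaussian first-order autoregressions with non-degenerate innovations. In each of these cases $\nu_\om$ has the same support as $\xi_1$.

\begin{theorem}\label{thm:miss}
Assume \textbf{P1--P2}. The following are equivalent.
\begin{itemize}
\item[(a)] For every predictable $X_0$, almost surely $X_t\to0$ or $\|X_t\|\to\infty$.
\item[(b)] There is no compact predictable invariant set.
\end{itemize}
These conditions follow from \textbf{P3}, and they imply that the model is not neutral. In an i.i.d.\ environment it suffices to consider deterministic sets in \textup{(b)}.
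\end{theorem}

Together, the two theorems give a classification that needs no independence, accessibility or strict monotonicity.

\begin{corollary}\label{cor:clean}
Assume \textbf{P1--P3}. From every $x\in C^*$, almost surely either $X_t\to0$ at exponential rate $r_0$ or $\|X_t\|\to\infty$ at exponential rate $r_\infty$. The function $p$ is continuous on $C^*$. It is identically $0$ if and only if $r_\infty\le0$, and identically $1$ if and only if $r_0\ge0$.
\end{corollary}

For unstructured populations, condition (b) is explicit.

\begin{corollary}\label{cor:scalar}
Assume \textbf{P1--P2} and $n=1$.
\begin{itemize}
\item[(i)] In an i.i.d.\ environment, \textup{(a)} holds if and only if there is no $x>0$ with $f(x,\xi_1)=1$ almost surely.
\item[(ii)] If $f$ is strictly increasing in $x$ and $r_0<0<r_\infty$, then $\Gamma(\om)$ is a single point $\tau(\om)$, and \textup{(a)} holds if and only if $\tau$ is not predictable.
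\end{itemize}
\end{corollary}

\citet{rs14} call $\{0,\infty\}$ accessible if, for each $M$, the probability of ever leaving $(1/M,M)$ is bounded away from zero over all initial densities. Accessibility excludes compact deterministic invariant sets, so in i.i.d.\ environments it implies (a). With correlations it does not, even for deterministic initial densities.

\begin{example}\label{ex}
Let $\eps_t$ be i.i.d.\ and uniform on $\{0,1\}$. Then $\xi_t=(\eps_{t-1},\eps_t)$ is a mixing Markov chain with four states. Take $f(x,(u,v))=2^{v-2u}x$, so that $r_0=-\infty$ and $r_\infty=\infty$. The variables $Y_t=2^{-\eps_t}X_t$ satisfy $Y_{t+1}=Y_t^2$, and hence $\tau=2^{\eps_0}$. Every $x>0$ differs from $\tau$ with probability at least $1/2$, so $\{0,\infty\}$ is accessible. Yet if $X_0=1$, then with probability $1/2$ we have $X_t\in\{1,2\}$ for all $t$.
\end{example}

\subsection{Persistence from low densities}

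For invasions one wants to know how small $p(x)$ is when $x$ is small. In their compact setting, \citet{bs19} bound the probability of avoiding extinction by an unspecified power of the initial density. The exact power for \eqref{eq:model} is the one familiar from linear random recursions \citep{kesten}.

\begin{theorem}\label{thm:kappa}
Assume \textbf{P1--P2}, that the environment is i.i.d., and that $r_0<0<r_\infty$. Suppose that, for some $c>0$, all moments of $\|A(c\one,\xi_1)\|$ are finite. Then for every $x\gg0$,
\[
\lim_{\eps\downarrow0}\frac{\log p(\eps x)}{\log\eps}=\kappa:=\sup\bigl\{s>0:\E[\|A_0^{(t)}\|^s]<1\text{ for some }t\bigr\}\in(0,\infty].
\]
\end{theorem}

For example, in the predator saturation model let $P$ and $h$ be constant, and let $\rho_t$ be normal with mean $\bar\rho\in(0,P/h)$ and variance $\sigma^2>0$. Then $\kappa=2(P/h-\bar\rho)/\sigma^2$. Thus a larger variance increases the probability of persistence of all sufficiently small populations. \citet{rs14} observed an effect of this kind numerically for mate limitation.

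\section{Positive and negative density dependence}

We now keep only the standing assumptions. For bounded scalar models in i.i.d.\ environments, with $r_0<0$ and fitness increasing near zero, \citet[Proposition 4.6]{rs14} proved that either extinction is certain or a positive invariant set exists. They left the unbounded case open.

Without a further hypothesis this dichotomy is false. Consider mate limitation with constant $h$ and i.i.d.\ log-normal $\lambda_t$ such that $\E[\log\lambda_1]>0$. One step can take any density arbitrarily close to zero, so there is no positive invariant set. Still, $p(x)>0$ for large $x$. The next theorem shows that escape to infinity is the only way in which the dichotomy can fail.

Let $\Pi_t=\frac1t\sum_{s<t}\delta_{X_s}$. We say that a trajectory \emph{escapes} if $\Pi_t(\{\|x\|\le L\})\to0$ for every $L$. Regulation at high densities is expressed by the following condition.
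\begin{description}
\item[D] $F(x,\xi)\le B(\xi)x+\beta(\xi)\one$ for all $x$ and $\xi$, where $B$ and $\beta$ are non-negative, $\log^+\|B(\xi_1)\|$ and $\log^+\beta(\xi_1)$ are integrable, and $r(B)<0$.
\end{description}

\begin{theorem}\label{thm:general}
Assume $r_0<0$. If there is no predictable invariant set, then from every predictable $X_0$ the trajectory almost surely tends to $0$ or escapes. If \textbf{D} holds, then exactly one of the following is true.
\begin{description}
\item[Unconditional extinction] $X_t\to0$ almost surely for every predictable $X_0$.
\item[Conditional persistence] There is a predictable invariant set.
\end{description}
In an i.i.d.\ environment, ``predictable'' may be replaced throughout by ``deterministic'', and ``escapes'' by ``$\|X_t\|\to\infty$''.
\end{theorem}

As an illustration, let $f=\exp(\rho_t-x)\,x/(h+x)$, where $\rho_t$ is a stationary non-degenerate Gaussian first-order autoregression. Condition \textbf{D} holds with $B=0$ and $\beta=e^\rho$. By Lemma~\ref{lem:low}, $U_0(\theta\om)$ is a neighborhood of $0$, and it does not depend on $\rho_1$. Given all the other $\rho_s$, the variable $\rho_1$ is unbounded below. So every predictable state goes extinct with positive probability, and no predictable invariant set exists. Extinction is therefore certain, whatever the mean and the autocorrelation.

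\section{Discussion}

Environmental fluctuations do not destroy the Allee threshold. They turn it into a surface whose position is set by the environments still to come. The probability of persistence is the probability of starting above this surface. For unstructured populations, the sigmoidal persistence curves computed by \citet{rs14} are therefore distribution functions of the threshold $\tau$. A population can stay on the threshold with positive probability only if some part of the threshold is determined by the past. This explains why independence can be dropped from the three regimes of Roth and Schreiber's theorem, as they expected, but not from its accessibility statement.

Several ingredients of the proofs come from earlier work. The comparisons with linear models near zero and infinity, and the use of L\'evy's zero--one law, follow \citet{rs14} and \citet{s17}. \citet{gordenko} used L\'evy's law to prove a dichotomy close to Corollary~\ref{cor:scalar}(i), for i.i.d.\ homeomorphisms of the line that can move every point in both directions. Unordered separating hypersurfaces are classical for deterministic monotone systems \citep{takac,s04}. Our proof that the threshold has no thickness reverses the part-metric contraction argument for sublinear random systems \citep{chueshov}. For $n=1$ it is related, by inverting the maps, to the theory of invariant graphs with concave fibers \citep{keller}. For $n>1$ the maps need not be invertible and the threshold is not a single random equilibrium. We therefore apply the argument to the Minkowski functionals of the two basins.

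Some logarithmic moments are unavoidable. Let $f(x,\xi)=e^{-1}+\xi x$ with i.i.d.\ $\xi_t>0$ and $\E[\log^+\xi_1]=\infty$. Then $r_0=-1$, but $X_t\ge e^{-t}X_0$ and so $X_{t+1}\ge\xi_{t+1}e^{-2t}X_0^2$. By the Borel--Cantelli lemma, every positive trajectory is unbounded. Passing to $1/X_t$ shows that the moment condition in \textbf{P2} cannot be omitted either. We note that \textbf{P2} asks for a common primitive pattern and differs from the primitivity and co-norm conditions of \citet{s17}, although it holds in all of his examples.

We have not treated reducible population structures, the critical case $r_0=0$ when negative feedbacks are also present, or demographic stochasticity. It would also be useful to know when $p$ is more than continuous.

\section{Appendix}

Section~\ref{sec:conv} proves a general convergence result, from which Theorem~\ref{thm:general} follows in Section~\ref{sec:general}. Sections~\ref{sec:main}--\ref{sec:kappa} prove the results of Section 3. We discard $\theta$-invariant null sets without comment, and we use three standard facts.
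\begin{description}
\item[F1] A stationary sequence that is monotone in $t$ is almost surely constant in $t$. Hence, by ergodicity, a random variable $Y$ on $\Omega$ with $Y\circ\theta\ge Y$ is almost surely constant.
\item[F2] A stationary real sequence almost surely spends a positive fraction of time in some bounded interval. This follows from Birkhoff's theorem.
\item[F3] Let $K(\om)\subset C$ be closed sets with $\mathcal G\otimes\mathrm{Borel}$ measurable graph, where $\mathcal G$ is complete. Then $\{K\ne\emptyset\}\in\mathcal G$, and on this event there are $\mathcal G$-measurable points $z_1,z_2,\dots$ of $K$ that are dense in $K$ \citep[Chapter III]{cv}.
\end{description}
Applying \textbf{F2} to $\log\operatorname{dist}(0,K(\theta^t\om))$ shows that a predictable invariant set is almost surely disjoint from $U_0$. In the same way, a compact one is also disjoint from $U_\infty$.

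\subsection{Convergence result}\label{sec:conv}

\begin{proposition}\label{prop:core}
Let $G(\om)\subset C$ have measurable graph and depend only on $\xi_1,\xi_2,\dots$. Suppose that, almost surely, $G(\om)$ is closed, $0\notin G(\om)$, and $x\in G(\om)$ if and only if $F(x,\xi_1)\in G(\theta\om)$. Suppose that $G$ contains no predictable invariant set, and let $X_0$ be predictable. Then the trajectory almost surely escapes on the event $\{X_0\in G\}$. If $G$ is almost surely bounded, then $\Prob[X_0\in G]=0$.

In an i.i.d.\ environment it suffices that $G$ contain no deterministic invariant set, and then $\|X_t\|\to\infty$ almost surely on $\{X_0\in G\}$.
\end{proposition}

\begin{proof}
Let $\Prob_\om$ be a regular conditional probability given $(\xi_s)_{s\le0}$, and put $q(x,\om)=\Prob_\om[x\in G]$. This function is jointly measurable. By Fatou's lemma it is upper semicontinuous in $x$. For predictable $X_0$, the state $X_t$ is $\F_t$-measurable and $\{X_0\in G(\om)\}=\{X_t\in G(\theta^t\om)\}$. Therefore
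\begin{equation}\label{eq:mart}
\Prob[X_0\in G\mid\F_t]=q(X_t,\theta^t\om).
\end{equation}

Consider the closed set $K(\om)=\{x:q(x,\om)=1\}$. Take dense predictable points $z_j$ of $K$ as in \textbf{F3}, and set $z_j=0$ where $K$ is empty. By \eqref{eq:mart} with $t=0$, the events $\{z_j\in G\}$ and $\{K\neq\emptyset\}$ agree almost surely. By \eqref{eq:mart} with $t=1$, we have $F(z_j,\xi_1)\in K(\theta\om)$ on this event. Taking closures gives $K(\om)\subset G(\om)$ and $F(K(\om),\xi_1)\subset K(\theta\om)$. By \textbf{F1}, the event $\{K\ne\emptyset\}$ has probability $0$ or $1$. In the second case $K$ would be a predictable invariant set in $G$. So $K$ is almost surely empty.

By upper semicontinuity, $m_L(\om)=\max_{\|x\|\le L}q(x,\om)$ is then less than $1$ almost surely. It is measurable by \textbf{F3}. By \eqref{eq:mart} and L\'evy's zero--one law, $q(X_t,\theta^t\om)\to1$ almost surely on $\{X_0\in G\}$. On this event, for any $\eps>0$ and all large $t$, the inequality $\|X_t\|\le L$ forces $m_L(\theta^t\om)>1-\eps$. Birkhoff's theorem gives
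\[
\limsup_{t\to\infty}\Pi_t(\{\|x\|\le L\})\le\Prob[m_L>1-\eps],
\]
and the right side tends to $0$ with $\eps$. Thus the trajectory escapes. If $G$ is bounded, \textbf{F2} shows that a trajectory with $X_t\in G(\theta^t\om)$ cannot escape, so $\Prob[X_0\in G]=0$.

In an i.i.d.\ environment $q(x,\om)=\Prob[x\in G]$. Hence $K$ and $m_L<1$ are deterministic, and $q(X_t,\theta^t\om)\to1$ implies $\|X_t\|>L$ for all large $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\begin{lemma}\label{lem:low}
Assume $r_0<0$. There is a random variable $a>0$ such that, almost surely, $U_0(\om)$ contains $\{\|x\|\le a(\om)\}$ and is open in $C$. On $U_0(\om)$ we have $\limsup\frac1t\log\|X_t\|\le r_0$.
\end{lemma}

\begin{proof}
As $c\downarrow0$, $\bar A_c$ decreases to $A_0$. Monotone convergence and an exchange of infima in \eqref{eq:r} give $r(\bar A_c)\downarrow r_0$. Fix $c$ with $r(\bar A_c)<0$ and put
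\begin{equation}\label{eq:a}
a=c\big/\sup\nolimits_{t\ge0}\|\bar A_c^{(t)}\|>0 .
\end{equation}
If $\|x\|\le a$, induction gives $\vphi_t(x)\le\bar A_c^{(t)}x$ and $\|\vphi_t(x)\|\le c$. So $x\in U_0$. Applying \textbf{F2} to $\log a(\theta^t\om)$ yields $U_0(\om)=\bigcup_t\{x:\|\vphi_t(x)\|<a(\theta^t\om)\}$, which is open. A trajectory that tends to $0$ eventually satisfies $X_{t+1}\le\bar A_{c'}(\xi_{t+1})X_t$, for each $c'>0$. So its upper growth rate is at most $\inf_{c'} r(\bar A_{c'})=r_0$.
\end{proof}

Proposition~\ref{prop:core} with $G=C\setminus U_0$ gives the first assertion of the theorem and its i.i.d.\ version. Now assume \textbf{D}. As for linear recursions \citep{brandt}, iteration gives $X_t\le B^{(t)}X_0+W(\theta^t\om)$, where
\[
W=\sum_{j\ge0}\beta(\xi_{-j})\,B(\xi_0)B(\xi_{-1})\cdots B(\xi_{-j+1})\one .
\]
The backward products also have growth rate $r(B)<0$, by the subadditive ergodic theorem for $\theta^{-1}$. Moreover $\frac1j\log^+\beta(\xi_{-j})\to0$. Hence $W$ is almost surely finite, and by \textbf{F2} no trajectory escapes. So one of the two alternatives holds. They are exclusive, because a predictable point of an invariant set lies outside $U_0$. \qed

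\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on assume \textbf{P1--P2}, and fix $N$ with $Q^N\gg0$. We first record the order properties of the model and its behavior at high density. We then show that a basin with a boundary in $C^*$ produces a stationary solution, and that a stationary solution constrains the signs of $r_0$ and $r_\infty$.

\begin{lemma}\label{lem:order}
For $\lambda\ge1$ we have $\vphi_t(\lambda x)\ge\lambda\vphi_t(x)$. If $x>y$, then $\vphi_t(x)>\vphi_t(y)$ for all $t$, and $\vphi_N(x)\gg\vphi_N(y)$.
\end{lemma}

\begin{proof}
For $x\ge y$, \textbf{P1} gives $F(x,\xi)-F(y,\xi)\ge A(x,\xi)(x-y)\ge0$. If $x_j>y_j$ and $Q_{ij}=1$, then the $i$th entry of this vector is positive by \textbf{P2}. Since $Q$ has no zero column and $Q^N\gg0$, the second claim follows by iteration. The first follows from $F(\lambda x,\xi)\ge\lambda F(x,\xi)$ and monotonicity.
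\end{proof}

In particular $F(\cdot,\xi)$ maps $C^*$ to $C^*$, and $\vphi_N(x)\gg0$ for $x\in C^*$.

\begin{lemma}\label{lem:high}
We have $r_\infty>-\infty$. If $r_\infty>0$, there is a random variable $b<\infty$ such that, almost surely, $U_\infty(\om)$ contains $\{\|x\|\ge b(\om)\}$ and is open in $C$. In this case $\frac1t\log(X_t)_i\to r_\infty$ on $U_\infty(\om)$ for every $i$.
\end{lemma}

\begin{proof}
Fix $c_0$ for which all the moment conditions in \textbf{P2} hold. For $c\ge c_0$, let $B_c(\xi)$ have entries $\min\{A_{ij}(c\one,\xi),c\}$. Let $m$ be the smallest entry of $B_{c_0}^{(N)}$. By \textbf{P2}, $\log m$ is integrable. Write $\mu(B)=\min_i(B\one)_i$. Then
\begin{equation}\label{eq:mu}
m(\theta^t\om)\,\|B_c^{(t)}\|\le\mu(B_c^{(t+N)})\le\|B_c^{(t+N)}\|.
\end{equation}
Since $\mu(BB')\ge\mu(B)\mu(B')$, we have $k\,\E[\log\mu(B_c^{(t)})]\le\E[\log\|B_c^{(kt)}\|]$. Letting $k\to\infty$ gives $\E[\log\mu(B_c^{(t)})]\le t\,r(B_c)$. With \eqref{eq:mu} this yields
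\begin{equation}\label{eq:super}
\E[\log\|B_c^{(t)}\|]\le(t+N)\,r(B_c)-\E[\log m].
\end{equation}
The case $t=0$ shows that $r(B_c)>-\infty$. Let $r^*=\lim_{c\to\infty}r(B_c)$, so that $r^*\le r_\infty$. If $r^*<\infty$, let $c\to\infty$ in \eqref{eq:super} and use monotone convergence. The case $t=1$ shows that $\log\|A_\infty(\xi_1)\|$ is integrable. Dividing by $t$ and letting $t\to\infty$ then shows that $r_\infty\le r^*$. Thus $r(B_c)\uparrow r_\infty$ in all cases. Since $\frac1t\log m(\theta^t\om)\to0$, \eqref{eq:mu} also gives
\begin{equation}\label{eq:murate}
\tfrac1t\log\mu(B_c^{(t)})\to r(B_c)\quad\text{almost surely}.
\end{equation}

Suppose $r_\infty>0$ and fix $c$ with $r(B_c)>0$. As $Q$ has no zero row, $\mu(B_c^{(t)})>0$ for all $t$. So $b_1=c/\inf_{t\ge0}\mu(B_c^{(t)})$ is finite. If $x\ge b_1\one$, induction gives $\vphi_t(x)\ge b_1B_c^{(t)}\one\ge c\one$, and all coordinates tend to infinity. Put
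\[
b(\om)=\max\bigl\{1,\ b_1(\theta^N\om)/\min\nolimits_{i,j}\vphi_N(e_j,\om)_i\bigr\}.
\]
If $\|x\|\ge b$, then $x\ge be_j$ for some $j$, and so $\vphi_N(x)\ge b\,\vphi_N(e_j)\ge b_1(\theta^N\om)\one$. Again all coordinates tend to infinity. By \textbf{F2}, $U_\infty(\om)=\bigcup_t\{x:\|\vphi_t(x)\|>b(\theta^t\om)\}$. Hence $U_\infty$ is open, and all coordinates tend to infinity on it.

Such a trajectory eventually satisfies $X_{t+1}\ge B_{c'}(\xi_{t+1})X_t$, for each $c'\ge c_0$. So \eqref{eq:murate} gives $\liminf\frac1t\log(X_t)_i\ge r_\infty$. If $r_\infty<\infty$, the matching upper bound follows from $X_t\le A_\infty^{(t)}X_0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $(M_t,M_t')$ be a stationary sequence of matrices with $0\le M_t'\le M_t$, and $(M_t)_{ij}>0$ whenever $Q_{ij}=1$. Let $\ell=2N+1$. There are random variables $\gamma_k\in[0,1]$ and $\chi\in[-\infty,0]$ such that, almost surely,
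\[
M'_{k\ell}\cdots M'_1\le\gamma_1\cdots\gamma_k\,M_{k\ell}\cdots M_1,\qquad \tfrac1k\log(\gamma_1\cdots\gamma_k)\to\chi .
\]
If $\Prob[M_1'\ne M_1]>0$, then $\Prob[\chi<0]>0$.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be the least $\gamma\ge0$ with $M'_{k\ell}\cdots M'_{(k-1)\ell+1}\le\gamma M_{k\ell}\cdots M_{(k-1)\ell+1}$. This sequence is stationary. Birkhoff's theorem gives the limit $\chi$, with $\E[\chi]=\E[\log\gamma_1]$. If $M'_{N+1}\neq M_{N+1}$, then
\[
M_\ell\cdots M_1-M_\ell'\cdots M_1'\ \ge\ (M_\ell\cdots M_{N+2})(M_{N+1}-M'_{N+1})(M_N\cdots M_1)\gg0,
\]
because both outer factors are strictly positive. Hence $\gamma_1<1$ on this event.
\end{proof}

\begin{lemma}\label{lem:signs}
We have $r_0<r_\infty$. If a stationary solution exists, then $r_0\le0\le r_\infty$. If in addition the model is not neutral, then $r_0<0<r_\infty$.
\end{lemma}

\begin{proof}
The assertions about $r_\infty$ are trivial if $r_\infty=\infty$. So whenever $A_\infty$ appears below we may assume that $r_\infty$ is finite. Lemma~\ref{lem:compare} with $M_t=A_\infty(\xi_t)$ and $M_t'=A_0(\xi_t)$ gives $\ell r_0\le\chi+\ell r_\infty$. By \textbf{P1}, $\chi<0$ with positive probability, so $r_0<r_\infty$.

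Let $Z$ be a stationary solution. Since $Z_N\gg0$, stationarity gives $Z_t\gg0$ for all $t$. Apply Lemma~\ref{lem:compare} with $M_t=A(Z_{t-1},\xi_t)$ and $M_t'=A_0(\xi_t)$ to obtain
\[
A_0^{(k\ell)}Z_0\le\gamma_1\cdots\gamma_k\,Z_{k\ell}.
\]
By \textbf{F2}, $\log\|Z_{k\ell}\|$ is bounded along a subsequence, so $\ell r_0\le\chi\le0$. If $r_0=0$, then $\chi=0$ almost surely, and hence $A(Z_0,\xi_1)=A_0(\xi_1)$ almost surely. By \textbf{P1}, $A(Z_t/2,\xi_{t+1})=A(Z_t,\xi_{t+1})$. So $Z/2$ is a stationary solution and the model is neutral.

Finally take $M_t=A_\infty(\xi_t)$ and $M'_t=A(Z_{t-1},\xi_t)$. Then $Z_{k\ell}\le\gamma_1\cdots\gamma_kA_\infty^{(k\ell)}Z_0$, which gives $0\le\chi+\ell r_\infty$. Thus $r_\infty\ge0$. If $r_\infty=0$, then $A(Z_0,\xi_1)=A_\infty(\xi_1)$ almost surely. So $2Z$ is a stationary solution and the model is neutral.
\end{proof}

Call $g:C\to[0,\infty)$ a \emph{gauge} if it is continuous, non-decreasing, positively homogeneous of degree one, and positive on $C^*$. A gauge satisfies $g(x)>g(y)$ whenever $x\gg y$. Define
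\[
g^0_\om(x)=\inf\{s>0:x/s\in U_0(\om)\},\qquad g^\infty_\om(x)=\inf\{s>0:x/s\notin U_\infty(\om)\}.
\]
By monotonicity the infima may be taken over rationals, so these functions are measurable. They depend only on $\xi_1,\xi_2,\dots$.

\begin{lemma}\label{lem:gauge}
\begin{itemize}
\item[(i)] If $r_0<0$ and $\Prob[U_0\ne C]>0$, then almost surely $g^0_\om$ is a gauge and $U_0(\om)=\{g^0_\om<1\}$.
\item[(ii)] If $r_\infty>0$ and $\Prob[U_\infty\ne C^*]>0$, then almost surely $g^\infty_\om$ is a gauge and $U_\infty(\om)=\{g^\infty_\om>1\}$.
\end{itemize}
In either case, the gauge $g$ in question satisfies
\begin{equation}\label{eq:push}
g_{\theta\om}(F(x,\xi_1))\ge g_\om(x)\ \text{ if }g_\om(x)\ge1,\qquad g_{\theta\om}(F(x,\xi_1))\le g_\om(x)\ \text{ if }g_\om(x)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=U_0$ in case (i) and $V=C\setminus U_\infty$ in case (ii). If $0\le y\le x\in V$, then $y\in V$. Also, $x\in V(\om)$ if and only if $F(x,\xi_1)\in V(\theta\om)$.

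We claim that $V$ is almost surely a bounded neighborhood of $0$ in $C$. In case (i) it is a neighborhood by Lemma~\ref{lem:low}. Since $V(\om)\ne C$ implies $V(\theta\om)\ne C$, \textbf{F1} shows that $V\ne C$ almost surely. Choose $y\notin V(\theta^N\om)$. For large $\lambda$ and every $j$ we have $\vphi_N(\lambda e_j)\ge\lambda\vphi_N(e_j)\ge y$. So $\lambda e_j\notin V(\om)$, and $V(\om)$ is bounded. In case (ii), $V$ is bounded by Lemma~\ref{lem:high}, and \textbf{F1} shows that $V\ne\{0\}$ almost surely. A nonzero point of $V(\theta^{-N}\om)$ is carried in $N$ steps to a strictly positive point of $V(\om)$. This proves the claim.

It follows that $g_\om$ is finite, non-decreasing, homogeneous, and positive on $C^*$, and that $\{g_\om<1\}\subset V(\om)\subset\{g_\om\le1\}$. It is continuous at $0$ because $g_\om(y)\le\|y\|g_\om(\one)$. It is lower semicontinuous because, for $s<1$, all $y\in C$ near $x$ satisfy $y\ge sx$. Now let $x\ne0$ and $g_\om(x)<1$. Then $\lambda x\in V(\om)$ for some $\lambda>1$, and $\vphi_N(\lambda x)\gg\vphi_N(x)$. For $y$ near $x$ we get $\vphi_N(y)\le\vphi_N(\lambda x)$, so $y\in V(\om)$ and $g_\om(y)\le1$. By homogeneity, $g_\om$ is upper semicontinuous. Thus it is a gauge. The descriptions of the basins follow because $V$ is open in case (i) and closed in case (ii).

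If $g_\om(x)=1$, then $F(sx,\xi_1)$ lies in $V(\theta\om)$ for $s<1$ and outside it for $s>1$. By continuity, $g_{\theta\om}(F(x,\xi_1))=1$. For general $x\neq0$ put $s=g_\om(x)$. Then $F(x,\xi_1)\ge sF(x/s,\xi_1)$ if $s\ge1$, and the reverse inequality holds if $s\le1$. This gives \eqref{eq:push}.
\end{proof}

\begin{lemma}\label{lem:KB}
Let $g$ be a gauge supplied by Lemma~\ref{lem:gauge}. Then a stationary solution exists. Suppose further that there are a random point $Y_0$ with $g_\om(Y_0)=1$ and a constant $\lambda>1$ such that, almost surely, $\vphi_t(\lambda Y_0)=\lambda\vphi_t(Y_0)$ for all $t$. Then the model is neutral.
\end{lemma}

\begin{proof}
We use the Krylov--Bogolyubov argument. Let $Y_0$ be any random point with $g_\om(Y_0)=1$, for example $\one/g_\om(\one)$, and put $Y_t=\vphi_t(Y_0)$. By \eqref{eq:push}, $g_{\theta^t\om}(Y_t)=1$. So $1/\|Y_t\|$ lies between the minimum and the maximum of $g_{\theta^t\om}$ on $\{x\in C:\|x\|=1\}$. These bounds are stationary, positive and finite. Hence the laws of $(Y_t,\theta^t\om)$ are tight on the Polish space $C^*\times\Omega$.

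Let $\pi$ be a weak limit point of their Ces\`aro averages. Its second marginal is $\Prob$, and it is invariant under the continuous map $(x,\om)\mapsto(F(x,\xi_1),\theta\om)$. Under $\pi$, the process $Z_t=\vphi_t(x,\om)$ is a stationary solution. Under the further hypothesis, the closed set $\{(x,\om):F(\lambda x,\xi_1)=\lambda F(x,\xi_1)\}$ has full measure for each of the laws, and hence for $\pi$. Then $\lambda Z$ is also a stationary solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:signs} gives $r_0<r_\infty$. Assume that the model is not neutral.

Let $r_\infty\le0$, so that $r_0<0$. If $\Prob[U_0\ne C]>0$, Lemmas~\ref{lem:gauge} and \ref{lem:KB} produce a stationary solution. Lemma~\ref{lem:signs} then gives $r_\infty>0$, a contradiction. Likewise, let $r_0\ge0$, so that $r_\infty>0$. If $\Prob[U_\infty\ne C^*]>0$, the same lemmas give $r_0<0$, a contradiction.

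Now let $r_0<0<r_\infty$. By Lemmas~\ref{lem:low} and \ref{lem:high}, both parts of Lemma~\ref{lem:gauge} apply. Since the basins are disjoint, $g^\infty_\om\le g^0_\om$. Define the width of the region between them by
\[
w(\om)=\max_{x\in C,\ \|x\|=1}g^0_\om(x)/g^\infty_\om(x)\in[1,\infty).
\]
By \textbf{F3} and homogeneity there is a random point $Y_0$ with $g^0_\om(Y_0)=g^\infty_\om(w(\om)Y_0)=1$. Put $Y_t=\vphi_t(Y_0)$ and $Y_t'=\vphi_t(w(\om)Y_0)$. By \eqref{eq:push} and Lemma~\ref{lem:order},
\[
g^0_{\theta^t\om}(Y_t)=g^\infty_{\theta^t\om}(Y_t')=1,\qquad Y_t'\ge w(\om)Y_t .
\]
Hence $w(\theta\om)\ge w(\om)$, and $w$ is almost surely constant by \textbf{F1}. If $Y_t'>wY_t$ for some $t$, then Lemma~\ref{lem:order} gives
\[
Y'_{t+N}\gg\vphi_N(wY_t,\theta^t\om)\ge wY_{t+N}.
\]
This implies $g^\infty_{\theta^{t+N}\om}(Y_{t+N})<1/w$ and so $w(\theta^{t+N}\om)>w$, an event of probability zero. Thus $Y_t'=wY_t$ for all $t$. If $w>1$, Lemma~\ref{lem:KB} shows that the model is neutral. So $w=1$, and $g^0=g^\infty=:g$.

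We conclude that $U_0=\{g<1\}$, $U_\infty=\{g>1\}$ and $\Gamma=\{g=1\}$. In particular, $\Gamma$ is compact and invariant, and it meets each ray once. If $x>y$ were both in $\Gamma(\om)$, then $\vphi_N(x)\gg\vphi_N(y)$ would both have gauge $1$, which is impossible. So $\Gamma$ is unordered.

By what we have proved, $U_\infty\ne\emptyset$ only if $r_\infty>0$, and $U_0\ne\{0\}$ only if $r_0<0$. Lemma~\ref{lem:high} gives the rate on $U_\infty$, and Lemma~\ref{lem:low} gives the upper bound on $U_0$. The lower bound follows from $X_{N+t}\ge A_0^{(t)}(\theta^N\om)X_N$ and $X_N\gg0$.

Finally, suppose that $Z$ and $\lambda Z$ are stationary solutions. Then $r_0\le0\le r_\infty$ by Lemma~\ref{lem:signs}. By \textbf{F2}, almost surely neither $Z_0$ nor $\lambda Z_0$ lies in $U_0\cup U_\infty$. This contradicts each of the three conclusions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:miss} and its corollaries}\label{sec:miss}

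We begin with an observation. Suppose that $U_0\cup U_\infty\ne C$ with positive probability. If $r_0<0$, Lemma~\ref{lem:gauge}(i) applies and we put $g=g^0$. Otherwise $r_\infty>r_0\ge0$, Lemma~\ref{lem:gauge}(ii) applies, and we put $g=g^\infty$. In both cases, \eqref{eq:push} shows that $|\log g_{\theta^t\om}(X_t)|$ is non-decreasing along every nonzero trajectory.

\emph{(a) implies (b).} A compact predictable invariant set contains a predictable point by \textbf{F3}. This point lies almost surely outside $U_0\cup U_\infty$.

\emph{(b) implies that the model is not neutral.} Suppose that $Z$ and $\lambda Z$ are stationary solutions, and take $g$ as above. For $L>0$ let
\[
G_L(\om)=\{x:\ e^{-L}\le g_{\theta^t\om}(\vphi_t(x,\om))\le e^L\text{ for all }t\ge0\}.
\]
This set is compact, omits $0$, and depends only on $\xi_1,\xi_2,\dots$. By the observation, $x\in G_L(\om)$ if and only if $F(x,\xi_1)\in G_L(\theta\om)$. So (b) and Proposition~\ref{prop:core} give $\Prob[x\in G_L]=0$ for all $x$ and $L$.

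On the other hand, $|\log g_{\theta^t\om}(Z_t)|$ is constant in $t$ by \textbf{F1}. Since $Z_0\gg0$, there is a rational vector $x$ such that $Z_0\le x\le\lambda Z_0$ with positive probability. On this event $Z_t\le\vphi_t(x)\le\lambda Z_t$ for all $t$. Hence $x\in G_L$ as soon as $L\ge|\log g_\om(Z_0)|+\log\lambda$. This is a contradiction.

\emph{(b) implies (a).} The model is not neutral, so Theorem~\ref{thm:main} applies. Only the case $r_0<0<r_\infty$ needs an argument. There, Proposition~\ref{prop:core} with $G=\Gamma$ gives $\Prob[X_0\in\Gamma]=0$.

The last two steps use (b) only through Proposition~\ref{prop:core}. So in an i.i.d.\ environment it suffices to exclude deterministic sets.

\emph{\textbf{P3} implies (b).} Suppose that $K$ is a compact predictable invariant set. The image $\vphi_N(K(\theta^{-N}\om),\theta^{-N}\om)$ is another one, so we may assume that $z\gg0$ for all $z\in K$. Since $K$ is disjoint from $U_0\cup U_\infty$, we may take $g$ as above.

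First let $g=g^0$. Then $g\ge1$ on $K$, so $g$ is non-decreasing along trajectories in $K$. Hence $H(\om)=\max_{z\in K(\om)}g_\om(z)$ satisfies $H\circ\theta\ge H$, and it is almost surely a constant. For $\eta\in E$ define
\[
\Psi_\om(\eta)=\max_{z\in K(\om)}g_{\theta^{N+1}\om}\bigl(\vphi_N(F(z,\eta),\theta\om)\bigr).
\]
This function is continuous in $\eta$. It does not depend on $\xi_1$, because $K(\om)$ is determined by $(\xi_s)_{s\le0}$ and the other ingredients by $(\xi_s)_{s\ge2}$. Moreover
\[
H(\om)\le\Psi_\om(\xi_1)\le H(\theta^{N+1}\om),
\]
so $\Psi_\om(\xi_1)=H$ almost surely. Conditioning on $(\xi_s)_{s\ne1}$ and using continuity, we find that almost surely $\Psi_\om$ is constant on the support of $\nu_\om$. But for a pair $\eta,\eta'$ as in \textbf{P3}, Lemma~\ref{lem:order} gives
\[
\vphi_N(F(z,\eta'),\theta\om)\gg\vphi_N(F(z,\eta),\theta\om)\quad\text{for all }z\in K(\om).
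\]
So $\Psi_\om(\eta')>\Psi_\om(\eta)$, a contradiction.

If $g=g^\infty$, then $g\le1$ on $K$, and $g$ is non-increasing along trajectories in $K$. Define $H$ and $\Psi$ with minima in place of maxima. Then $H$ is again constant and $H(\om)\ge\Psi_\om(\xi_1)\ge H(\theta^{N+1}\om)$. The same contradiction follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:clean}]
By Theorem~\ref{thm:miss}, (a) holds and Theorem~\ref{thm:main} applies. It remains to examine $p$ when $r_0<0<r_\infty$. In that case $p(x)=\Prob[g_\om(x)>1]=\Prob[g_\om(x)\ge1]$. The first expression is lower semicontinuous in $x$ and the second is upper semicontinuous. Also, $p(sx)$ tends to $0$ as $s\to0$ and to $1$ as $s\to\infty$, so $p$ is not constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
(i) If $f(x,\xi_1)=1$ almost surely, then $\{x\}$ is invariant. Conversely, if $K$ is a compact deterministic invariant set, then almost surely $1\le f(\min K,\xi_1)\le f(\max K,\xi_1)\le1$.

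(ii) The model is not neutral, so $\Gamma=\{\tau\}$. Any compact predictable invariant set lies in $\Gamma$ and therefore equals it. So such a set exists exactly when $\tau$ is predictable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kappa}}\label{sec:kappa}

Since $r_0<0$, we have $\E[\log\|A_0^{(t)}\|]<0$ for some $t$. This expectation is the limit of $(\E[\|A_0^{(t)}\|^s]-1)/s$ as $s\downarrow0$. Hence $\kappa>0$.

\emph{Upper bound on $p$.} Let $0<s_0<\kappa$. By Jensen's inequality and dominated convergence, $\E[\|\bar A_c^{(t)}\|^{s_0}]<1$ for some $t$ and some small $c$. Then $r(\bar A_c)<0$. By independence and submultiplicativity, $S=\sum_{t\ge0}\E[\|\bar A_c^{(t)}\|^{s_0}]$ is finite. With $a$ as in \eqref{eq:a}, Markov's inequality gives
\[
p(x)\le\Prob[a<\|x\|]\le S\,(\|x\|/c)^{s_0}.
\]

\emph{Lower bound on $p$.} Suppose that $\kappa<s<s'<\infty$. For $u>1$, let $\sigma=\sigma_u$ be the first time $t$ with $\|A_0^{(t)}\|\ge u$. We claim that $\Prob[\sigma_u<\infty]\ge u^{-s'}$ for all large $u$.

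Choose $\alpha>0$ with $(1+\alpha)s<s'$. Split according to whether $\|A_0(\xi_\sigma)\|\le u^\alpha$. Using independence, and the bound $y^s\le u^sy^{s_0}$ for $0\le y<u$, we obtain
\[
\E\bigl[\|A_0^{(\sigma)}\|^s;\ \sigma<\infty\bigr]\le u^{(1+\alpha)s}\,\Prob[\sigma<\infty]+u^sS\,\E\bigl[\|A_0(\xi_1)\|^s;\ \|A_0(\xi_1)\|>u^\alpha\bigr].
\]
The last term tends to $0$ as $u\to\infty$, because all moments are finite. If the claim fails, the left side is therefore at most $1/2$ for some $u$. Let $R_T=\max_{t\le T}\|A_0^{(t)}\|$. Restarting the product at time $\sigma$ gives $\E[R_T^s]\le u^s+\frac12\E[R_T^s]$. Since $\E[R_T^s]$ is finite, it is at most $2u^s$. So $\sup_t\|A_0^{(t)}\|^s$ is integrable. As $A_0^{(t)}\to0$ almost surely, $\E[\|A_0^{(t)}\|^s]\to0$. This contradicts $s>\kappa$ and proves the claim.

By Lemma~\ref{lem:high} there is $L$ such that $p(y)\ge1/2$ whenever $\|y\|\ge L$. By \textbf{P1}, we have $\|\vphi_t(\eps x)\|\ge\eps\,(\min_ix_i)\,\|A_0^{(t)}\|$. Take $u=L/(\eps\min_ix_i)$. For small $\eps$, the strong Markov property at $\sigma_u$ gives $p(\eps x)\ge\frac12u^{-s'}$. Letting $s_0\uparrow\kappa$ and $s'\downarrow\kappa$ completes the proof. \qed

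\begin{thebibliography}{99}

\bibitem[Bena\"im and Schreiber(2019)]{bs19}
M.~Bena\"im and S.~J. Schreiber. Persistence and extinction for stochastic ecological models with internal and external variables. \emph{J. Math. Biol.}, 79:393--431, 2019.

\bibitem[Brandt(1986)]{brandt}
A.~Brandt. The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients. \emph{Adv. Appl. Probab.}, 18:211--220, 1986.

\bibitem[Castaing and Valadier(1977)]{cv}
C.~Castaing and M.~Valadier. \emph{Convex Analysis and Measurable Multifunctions}. Lecture Notes in Math. 580. Springer, 1977.

\bibitem[Chueshov(2002)]{chueshov}
I.~Chueshov. \emph{Monotone Random Systems: Theory and Applications}. Lecture Notes in Math. 1779. Springer, 2002.

\bibitem[Courchamp et~al.(2008)]{courchamp}
F.~Courchamp, L.~Berec, and J.~Gascoigne. \emph{Allee Effects in Ecology and Conservation}. Oxford University Press, 2008.

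\bibitem[Gordenko(2020)]{gordenko}
A.~Gordenko. Random dynamical systems on a real line. arXiv:2009.14686, 2020.

\bibitem[Keller(1996)]{keller}
G.~Keller. A note on strange nonchaotic attractors. \emph{Fund. Math.}, 151:139--148, 1996.

\bibitem[Kesten(1973)]{kesten}
H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.}, 131:207--248, 1973.

\bibitem[Kingman(1973)]{kingman}
J.~F.~C. Kingman. Subadditive ergodic theory. \emph{Ann. Probab.}, 1:883--909, 1973.

\bibitem[Roth and Schreiber(2014)]{rs14}
G.~Roth and S.~J. Schreiber. Pushed beyond the brink: Allee effects, environmental stochasticity, and extinction. \emph{J. Biol. Dyn.}, 8:187--205, 2014. arXiv:1405.1686.

\bibitem[Schreiber(2004)]{s04}
S.~J. Schreiber. On Allee effects in structured populations. \emph{Proc. Amer. Math. Soc.}, 132:3047--3053, 2004.

\bibitem[Schreiber(2017)]{s17}
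S.~J. Schreiber. A dynamical trichotomy for structured populations experiencing positive density-dependence in stochastic environments. arXiv:1701.08443, 2017.

\bibitem[Tak\'a\v{c}(1992)]{takac}
P.~Tak\'a\v{c}. Domains of attraction of generic $\omega$-limit sets for strongly monotone discrete-time semigroups. \emph{J. Reine Angew. Math.}, 423:101--173, 1992.

\end{thebibliography}

\end{document}
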